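\documentclass[12pt]{article}
\usepackage{cite,amssymb,amsmath}
\newcommand{\nn}{\nonumber}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\Large \bf A Criterion for Spontaneous Supersymmetry Breaking\\[2mm] in Inhomogeneous Wess-Zumino Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
We study 4-dimensional ${\cal N}=1$ Wess-Zumino models with space-dependent parameters that preserve two supercharges. It has been argued that inhomogeneous ${\cal N}=1$ models never break supersymmetry spontaneously. We show that they can, and that the inhomogeneity can be the sole cause. For couplings holomorphic in $x^1+ix^2$, in a model that approaches any Wess-Zumino model in a massive supersymmetric vacuum, we obtain a necessary and sufficient condition for classical breaking. A ground state always exists. The couplings for which it is supersymmetric form either the empty set or a smooth subvariety of complex codimension $-\sum_a k_a$, where $k_a$ are integer fluxes carried by the kinetic terms. Generic superpotentials can therefore break supersymmetry without an R-symmetry. We also give the R-symmetric version of the criterion, an exactly solvable model, and a model that breaks both supersymmetry and R-symmetry spontaneously. For parameters depending on one coordinate, we construct a renormalizable one-field model whose breaking is stable under perturbations, and give conditions that exclude breaking.
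\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

An inhomogeneous field theory is one whose masses or couplings vary in space. Such theories describe Janus interfaces~\cite{Bak,DHoker} as well as impurities and defects~\cite{Hook,Tong,Adam,Kwon}, and suitable extra terms in the Lagrangian often preserve half of the supersymmetry. Anderson and Roberts derived these terms from background multiplets~\cite{AR}. For ${\cal N}=1$ theories in 4-dimensions they found two static classes of superpotential couplings: arbitrary functions of one coordinate, and holomorphic functions of $z=x^1+ix^2$. The supercharges of the second class also survive a background magnetic field accompanied by an equal D-term~\cite{KL}.

Whether the ground state respects the remaining supercharges was asked by Kim, Kwon and Tolla~\cite{KKT}. They found Bogomol'nyi-Prasad-Sommerfield (BPS) vacua in inhomogeneous Abelian Higgs and O'Raifeartaigh models. Using the Nelson-Seiberg argument~\cite{NS}, they concluded that no inhomogeneous extension of an ${\cal N}=1$ theory breaks supersymmetry spontaneously. They noted that a deformation which preserves the R-symmetry, with a vacuum which breaks it, would escape this conclusion, but did not find one. Later work has constructed further inhomogeneous BPS vacua~\cite{CSH,AH}, proved their existence and uniqueness in the Abelian Higgs model~\cite{JKK}, and developed spurion descriptions of impurities~\cite{BL,BLS}. To our knowledge, neither a proof of the general no-go statement nor a criterion replacing it has been given.

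In this paper we show that the no-go statement fails in both classes, and we determine exactly when it fails for holomorphic couplings with a massive vacuum at infinity. Let the model approach a Wess-Zumino model with such a vacuum $v$, and let the kinetic term of the $a$-th field carry flux $k_a\in\mathbb Z$. We prove that a ground state exists. If $v_a\neq0$ for some field with $k_a<0$, it breaks supersymmetry for all values of the couplings. Otherwise it is supersymmetric precisely on a smooth subvariety of the space of couplings, of complex codimension
\begin{align}\label{nu}
\nu=-\sum_a k_a\ \ge\ 0 .
\end{align}
As a consequence, every massive Wess-Zumino vacuum admits a supersymmetry breaking inhomogeneity. We also construct a deformation of the kind sought in~\cite{KKT}. For couplings that depend on one coordinate, introduced exactly as in~\cite{KKT}, we give a counterexample with a single field.

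Several ingredients are known. The backgrounds are those of~\cite{AR,KL}. Tree-level breaking by an excess of equations over unknowns is familiar in two-dimensional $(0,2)$ models~\cite{Phases,SY}. The one-coordinate BPS equation is the forced flow equation of Gaiotto, Moore and Witten~\cite{GMW}. What we add is the existence theorem on the infinite plane, the exact description of the supersymmetric locus, and the counterexamples. As in~\cite{KKT}, the analysis is classical, except for one free model in which the breaking holds in the quantum theory as well.

Section 2 defines the models. Section 3 treats the BPS equations, the existence of a ground state, and the BPS vacua. Section 4 contains the criterion, the examples, and the one-coordinate models. We conclude in Section 5.

\section{Inhomogeneous Supersymmetric Wess-Zumino Models}

We first write the models in components, and then verify their supersymmetry in superspace. Our spinor conventions are those of~\cite{WB}.

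\subsection{Component field formalism}

Consider $n$ chiral multiplets $(\phi_a,\psi_a,F_a)$, and write $\partial=\partial/\partial z$. The parameters are smooth positive functions $Z_a(z,\bar z)$ and the entire functions $c_I(z)$ in the superpotential
\begin{align}
W(\phi,z)=\sum_{1\le |I|\le d}c_I(z)\,\phi^I,\qquad \phi^I=\prod_a\phi_a^{I_a}.
\end{align}
The degree bound $d\geq 2$ is fixed, with $d=3$ for renormalizable models. Subscripts $a,b$ on $W$ denote derivatives with respect to the fields. The Lagrangian is
\begin{align}\label{L}
{\cal L}=&-\sum_a Z_a\Big[\overline{{\cal D}_\mu\phi_a}\,{\cal D}^\mu\phi_a+i\bar\psi_a\bar\sigma^\mu{\cal D}_\mu\psi_a+2(\partial\bar\partial\log Z_a)|\phi_a|^2-|F_a|^2\Big]\nn\\
&+\Big(\sum_aF_aW_a-\frac12\sum_{a,b}W_{ab}\psi_a\psi_b+{\rm c.c.}\Big),
\end{align}
where ${\cal D}_\mu=\partial_\mu+(\partial_\mu z)\,\partial\log Z_a$ on the $a$-th multiplet. The action is invariant under
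\begin{align}\label{susy}
\delta\phi_a=\sqrt2\,\epsilon\psi_a,\quad
\delta\psi_a=i\sqrt2\,\sigma^\mu\bar\epsilon\,\partial_\mu\phi_a+\sqrt2\,\epsilon F_a,\quad
\delta F_a=i\sqrt2\,\bar\epsilon\bar\sigma^\mu\partial_\mu\psi_a,
\end{align}
provided that
\begin{align}\label{proj}
(\sigma^1+i\sigma^2)\bar\epsilon=0 .
\end{align}
Up to the reflection $x^2\to-x^2$, this is the projection used in~\cite{KKT} for an inhomogeneous Fayet-Iliopoulos coefficient. It is compatible with R-symmetry.

We want the model to become homogeneous far from the origin. We therefore assume that, for some integers $k_a$, the functions
\begin{align}
\tilde Z_a=|z|^{2k_a}Z_a
\end{align}
are smooth in the coordinate $w=1/z$ at $w=0$, and equal to one there. In terms of the canonical field $Z_a^{1/2}\phi_a$, the derivative ${\cal D}_\mu$ contains a background U(1) gauge field. Its field strength is $O(|z|^{-4})$ and its total flux is $2\pi k_a$.

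We also require the canonically normalized couplings $c_I\prod_aZ_a^{-I_a/2}$ to be bounded. By Liouville's theorem, this holds exactly when $c_I$ is a polynomial with
\begin{align}\label{deg}
\deg c_I\le-\sum_ak_aI_a .
\end{align}
Throughout, a polynomial of negative degree is zero. In the variables $\chi_a=z^{-k_a}\phi_a$, the kinetic coefficients are $\tilde Z_a$ and the superpotential is a polynomial in $\chi$ and $w$,
\begin{align}\label{Wt}
W(\phi,z)=\tilde W(\chi,w)=W_\infty(\chi)+\sum_{j\ge1}w^j\,W^{(j)}(\chi).
\end{align}
The model thus describes a string-like defect along $x^3$ in the homogeneous \emph{bulk} model $W_\infty$. We put the bulk in a massive supersymmetric vacuum $v$:
\begin{align}\label{massive}
\frac{\partial W_\infty}{\partial\chi_a}(v)=0,\qquad \det{\cal M}\ne0,\qquad {\cal M}_{ab}=\frac{\partial^2W_\infty}{\partial\chi_a\partial\chi_b}(v).
\end{align}
Any breaking of supersymmetry is then due to the inhomogeneity.

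From now on $k_a$, $Z_a$, $W_\infty$ and $v$ are fixed. We denote by ${\cal C}$ the finite-dimensional complex affine space of all $W$ that obey \eqref{deg} and have the limit $W_\infty$. Its coordinates are the coefficients of the $W^{(j)}$.

\subsection{Superfield formalism}

On functions of the chiral coordinates $y^\mu=x^\mu+i\theta\sigma^\mu\bar\theta$ and $\theta$, supersymmetry acts by
\begin{align}
\epsilon Q+\bar\epsilon\bar Q=\epsilon\frac{\partial}{\partial\theta}+2i\theta\sigma^\mu\bar\epsilon\frac{\partial}{\partial y^\mu}.
\end{align}
Under \eqref{proj}, this operator annihilates the chiral superfield ${\bf z}=y^1+iy^2$, and hence also its conjugate. The integrands in
\begin{align}\label{Lsuper}
{\cal L}=\int d^2\theta d^2\bar\theta\,\sum_aZ_a({\bf z},\bar{\bf z})\bar\Phi_a\Phi_a+\Big(\int d^2\theta\,W(\Phi,{\bf z})+{\rm c.c.}\Big)
\end{align}
therefore transform as a real and a chiral superfield when only the $\Phi_a$ are varied. This proves that the action is invariant.

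Equation \eqref{Lsuper} is a sigma model with one extra multiplet frozen at $(\phi,\psi,F)=(z,0,0)$. Substituting these values in the standard component expansion~\cite{WB} gives \eqref{L}. Since ${\bf z}$ is R-neutral, the model has an R-symmetry with charges $r_a$ whenever each monomial of $W$ has charge two.

The same argument reproduces the one-coordinate models of~\cite{AR,KKT}. Under the projection $\sigma^1\bar\epsilon=\epsilon$, the invariant chiral superfield is $y^1-i\theta^2$. With a convenient phase in the superpotential, the Lagrangian is
\begin{align}\label{L1}
{\cal L}=\int d^2\theta d^2\bar\theta\,\sum_a\bar\Phi_a\Phi_a+\Big(-i\int d^2\theta\,W(\Phi,y^1-i\theta^2)+{\rm c.c.}\Big).
\end{align}
It contains the inhomogeneous deformation $-2\,{\rm Re}\,\partial W/\partial x^1$. We return to these models in Subsection~\ref{one}.

\section{Supersymmetric Solutions}

The absence of a BPS solution does not by itself give a supersymmetry breaking vacuum, because the energy might tend to zero along a runaway direction. In this section we exclude this possibility and then find all BPS vacua.

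\subsection{Killing spinor equations}

Consider bosonic fields that depend only on $x^1,x^2$. Derivatives along $x^0,x^3$ would only add non-negative terms to the energy. Using \eqref{proj} and $F_a=-\overline{W_a}/Z_a$, we have
\begin{align}\label{dpsi}
\delta\psi_a=i\sqrt2\,(\sigma^1-i\sigma^2)\bar\epsilon\;\bar\partial\phi_a-\sqrt2\,\epsilon\;Z_a^{-1}\overline{W_a}.
\end{align}
The phase of $\epsilon$ is arbitrary, so $\delta\psi_a=0$ is equivalent to the BPS equations
\begin{align}\label{BPS}
\bar\partial\phi_a=0,\qquad W_a(\phi,z)=0 .
\end{align}

These can always be solved near infinity. By \eqref{massive} and the implicit function theorem, the equations $\tilde W_a(\chi,w)=0$ have a unique solution close to $v$ for small $w$. It is holomorphic,
\begin{align}\label{germ}
\chi^*=v+\sum_{j\ge1}v^{(j)}w^j .
\end{align}
At order $w^j$, the equations express ${\cal M}v^{(j)}$ as a polynomial in the couplings and in $v^{(1)},\dots,v^{(j-1)}$. Hence every $v^{(j)}$ is a polynomial function on ${\cal C}$.

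Put $u=\chi-\chi^*$ and $\Omega_\rho=\{|z|>\rho\}$. For a given $W$, invertibility of ${\cal M}$ lets us choose $\rho_0,\delta,\kappa>0$ such that \eqref{germ} converges for $|z|>\rho_0/2$ and
\begin{align}\label{gap}
\sum_a\tilde Z_a^{-1}|\tilde W_a(\chi^*+u,w)|^2\ge\kappa|u|^2\qquad{\rm for}\quad|u|\le\delta,\quad|z|\ge\rho_0 .
\end{align}
Our configuration space is
\begin{align}
{\cal X}=\big\{\phi\in H^1_{\rm loc}(\mathbb R^2,\mathbb C^n):\ u\in H^1(\Omega_{\rho_0})\big\},
\end{align}
where $H^1$ consists of the square integrable functions with square integrable gradient. By \eqref{gap}, ${\cal X}$ contains every smooth configuration with $\chi\to v$ and finite gradient and potential energy.

\subsection{BPS limit and the ground state}

The static energy density of \eqref{L} can be rearranged as
\begin{align}
{\cal H}=\sum_a\Big[4Z_a|\bar\partial\phi_a|^2+Z_a^{-1}|W_a|^2+2\bar\partial\big(\bar\phi_a\partial(Z_a\phi_a)\big)-2\partial\big(Z_a\bar\phi_a\bar\partial\phi_a\big)\Big].
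\end{align}
Each term keeps its form under $(\phi,Z,W)\to(\chi,\tilde Z,\tilde W)$. The total derivatives give a boundary term proportional to
\begin{align}
\sum_a\oint_{|z|=\rho}\Big[(\tilde Z_a\bar\chi_a-\bar v_a)\,d\chi_a+|\chi_a|^2\,\partial\tilde Z_a\,dz\Big],
\end{align}
where we used $\oint d\chi_a=0$. The functions $\chi^*-v$ and $\tilde Z_a-1$ are $O(\rho^{-1})$, and their gradients are $O(\rho^{-2})$. Since $u\in H^1$, there are radii $\rho\to\infty$ along which $\oint(|u|^2+|\nabla u|^2)\,|dz|\to0$. The boundary term then tends to zero by the Cauchy-Schwarz inequality. The energy per unit length is therefore
\begin{align}\label{E}
E[\phi]=\int d^2x\sum_a\Big(4Z_a|\bar\partial\phi_a|^2+Z_a^{-1}|W_a|^2\Big).
\end{align}
It is finite on ${\cal X}$, because $H^1\subset L^p$ for $2\le p<\infty$. We define the tension by $T=\inf_{\cal X}E\geq0$.

We now show that the infimum is attained. There are two difficulties: the potential need not grow at large fields, and the first term of \eqref{E} does not control holomorphic functions. Assume $E[\phi]\le E_0$, and let $C,C_1$ denote constants that depend only on the model and on $E_0$.

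\medskip
\noindent\emph{Step 1: the gradient controls the field.} For $\rho\ge\rho_0$ define
\begin{align}
G(\rho)=\int_{\Omega_\rho}|\nabla u|^2,\qquad V=\int_{\Omega_\rho\cap\{|u|\le\delta\}}|u|^2,\qquad {\cal A}={\rm Area}\big(\Omega_\rho\cap\{|u|>\delta\}\big).
\end{align}
By \eqref{gap}, $V\le E_0/\kappa$. Any integrable function $f$ on $\Omega_\rho$ with integrable gradient obeys
\begin{align}\label{sob}
\int_{\Omega_\rho}|f|^2\le\Big(\int_{\Omega_\rho}|\nabla f|\Big)^2 .
\end{align}
Indeed, radial integration gives $\oint_{|z|=\rho}|f|\,|dz|\le\int|\nabla f|$. The extension of $f$ by zero thus has total variation $\|Df\|\le2\int|\nabla f|$, and \eqref{sob} follows from the planar Sobolev inequality $4\pi\int|f|^2\le\|Df\|^2$.

We use a standard truncation argument, with $t_+=\max(t,0)$. First take $f=\min\{(|u|-\delta/2)_+,\delta/2\}$. Its gradient is supported where $\delta/2<|u|<\delta$, a set of area at most $4V/\delta^2$. Then \eqref{sob} and the Cauchy-Schwarz inequality give ${\cal A}\le16\,GV/\delta^4$. Next take $f=(|u|-\delta)_+$, which gives $\int f^2\le G{\cal A}$. Adding the regions $|u|\le\delta$ and $|u|>\delta$, we obtain
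\begin{align}\label{step1}
\int_{\Omega_\rho}|u|^2\le V+2(\delta^2+G){\cal A}\le C\big(1+G(\rho)\big)^2,
\end{align}
with $C$ independent of $\rho$.

\medskip
\noindent\emph{Step 2: the energy controls the gradient.} The pair $(\phi_a,\chi_a)$ is a section of the line bundle ${\cal O}(k_a)$ on the Riemann sphere, and $Z_a$ is a smooth metric on this bundle. The section is of class $H^1$, because the Dirichlet integral is conformally invariant and a point is removable for $H^1$ in two dimensions.

On this bundle $\bar\partial$ is elliptic, and its kernel consists of the polynomials of degree at most $k_a$~\cite{GH}. So $\phi_a$ is such a polynomial plus a remainder whose $H^1$ norm on the sphere is at most a constant times $(\int Z_a|\bar\partial\phi_a|^2)^{1/2}$. Absorbing $-\chi^*$ into the remainder, we have on $\Omega_{\rho_0}$
\begin{align}
u=q+s,\qquad q=\sum_{j=0}^Nq_jz^{-j},\qquad \int_{\Omega_{\rho_0}}|\nabla s|^2+\int_{A_{\rho_0}}|s|^2\le C_1 .
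\end{align}
Here $q_j\in\mathbb C^n$, $N=\max(1,k_1,\dots,k_n)$ and $A_\rho=\{\rho<|z|<2\rho\}$. It remains to bound $q$. Let
\begin{align}
\gamma(\rho)=\int_{\Omega_\rho}|\nabla q|^2=2\pi\sum_{j=1}^Nj\,|q_j|^2\rho^{-2j}.
\end{align}
The mean of $q$ on $A_\rho$ is $q_0$. Orthogonality of the angular modes gives $\|q-q_0\|_{L^2(A_\rho)}\ge c_N\rho\sqrt{\gamma(\rho)}$, with $c_N>0$ depending only on $N$. By the Poincar\'e inequality, $s$ differs from its mean on $A_\rho$ by at most $c_P\rho\sqrt{C_1}$ in $L^2$, where $c_P$ is a numerical constant. Subtracting the mean of $u$ can only lower its norm, so
\begin{align}\label{lower}
\|u\|_{L^2(A_\rho)}\ge\rho\Big(c_N\sqrt{\gamma(\rho)}-c_P\sqrt{C_1}\Big).
\end{align}

Define $\Gamma$ by $c_N\sqrt\Gamma=c_P\sqrt{C_1}+1$. If $\gamma(\rho_0)>\Gamma$, there is a radius $\rho>\rho_0$ with $\gamma(\rho)=\Gamma$. At this radius $G(\rho)\le2\Gamma+2C_1$, and \eqref{step1} and \eqref{lower} give
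\begin{align}
\rho^2\le C(1+2\Gamma+2C_1)^2,\qquad \gamma(\rho_0)\le(\rho/\rho_0)^{2N}\,\Gamma .
\end{align}
So $\gamma(\rho_0)$ is bounded in every case, and with it $G(\rho_0)$. By \eqref{step1}, $\|u\|_{H^1(\Omega_{\rho_0})}\le C$. This bounds $q_0$ too, and hence the $H^1$ norm of $\phi$ on the disc $|z|<2\rho_0$.

\medskip
\noindent\emph{Step 3: passage to the limit.} By these bounds, a minimizing sequence has a subsequence that converges weakly and almost everywhere to some $\phi\in{\cal X}$. The first term of \eqref{E} is weakly lower semicontinuous, and Fatou's lemma applies to the second. Hence $E[\phi]=T$. The Euler-Lagrange equations are semilinear elliptic equations in two dimensions with polynomial nonlinearity, so $\phi$ is smooth.

Supersymmetry maps solutions to solutions, so \eqref{dpsi} solves the fermion equation in this background. By \eqref{E}, the squared norms of the coefficients of $\bar\epsilon$ and $\epsilon$ add up to a fixed positive multiple of $T$. We have proved the following.

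\begin{result}\label{ground}
For every $W\in{\cal C}$ there is a smooth ground state in ${\cal X}$. Its tension $T$ vanishes if and only if \eqref{BPS} has a solution in ${\cal X}$. If $T>0$, both supercharges are spontaneously broken, and \eqref{dpsi} is a normalizable Goldstino mode on the defect.
\end{result}

\subsection{BPS vacuum solutions}\label{vac}

Let ${\cal S}\subset{\cal C}$ be the set of couplings with $T=0$, and let $\phi\in{\cal X}$ solve \eqref{BPS}. Then $u$ is holomorphic and square integrable on $\Omega_{\rho_0}$, so it tends to zero at infinity. By \eqref{gap} it vanishes for large $|z|$. Thus $\phi_a$ is the analytic continuation of $z^{k_a}\chi^*_a$, and the BPS vacuum is unique if it exists.

Moreover, $\phi_a$ is entire and $z^{-k_a}\phi_a\to v_a$. For $k_a<0$ this forces $\phi_a=0$, so ${\cal S}$ is empty unless
\begin{align}\label{cond}
v_a=0\quad\hbox{for all $a$ with }k_a<0 .
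\end{align}
Assume \eqref{cond}, and introduce two spaces of $n$-tuples of polynomials in $z$,
\begin{align}
{\cal P}&=\big\{p:\ \deg(p_a-v_az^{k_a})<k_a\big\},& \dim{\cal P}&=\sum_a(k_a)_+,\nn\\
{\cal Q}&=\big\{f:\ \deg f_a<-k_a\big\},& \dim{\cal Q}&=\sum_a(-k_a)_+ .
\end{align}
Every BPS vacuum lies in ${\cal P}$. Conversely, if $p\in{\cal P}$ solves $W_a=0$, then $z^{-k_a}p_a=\chi^*_a$ near infinity, so $p$ is a BPS vacuum.

For \emph{any} $W\in{\cal C}$ and $p\in{\cal P}$, the function $W_a(p(z),z)$ is a polynomial. By \eqref{Wt} and \eqref{massive}, $z^{k_a}W_a=\tilde W_a\to0$ at infinity. Hence
\begin{align}\label{inQ}
\big(W_a(p(z),z)\big)_{a=1,\dots,n}\in{\cal Q}.
\end{align}
On the other hand, \eqref{deg} shows that the linear terms $\sum_af_a(z)\phi_a$ which can be added to $W$ without changing $W_\infty$ are exactly those with $f\in{\cal Q}$. We can therefore split
\begin{align}
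W=\hat W+\sum_af_a\phi_a,\qquad {\cal C}=\hat{\cal C}\times{\cal Q},
\end{align}
where $\hat{\cal C}\subset{\cal C}$ consists of the superpotentials whose $W^{(j)}$ have no linear terms.

The vacuum equations now read $f_a=-\hat W_a(p(z),z)$. By \eqref{inQ}, this defines an allowed $f$ for every $\hat W$ and $p$. So ${\cal S}$ is the image of the polynomial map
\begin{align}\label{iota}
\iota:\ \hat{\cal C}\times{\cal P}\to{\cal C},\qquad(\hat W,p)\mapsto\hat W-\sum_a\hat W_a(p(z),z)\,\phi_a .
\end{align}

Let $p[W]\in{\cal P}$ be the polynomial part of the Laurent series $z^{k_a}\chi^*_a$. Its coefficients are among those of \eqref{germ}, so $\pi(W)=(\hat W,p[W])$ is a polynomial map on ${\cal C}$. We saw that a BPS vacuum must equal $p[W]$, which means that $\pi\circ\iota$ is the identity. Consequently ${\cal S}=\{W:\iota(\pi(W))=W\}$ is a closed algebraic set, and $\iota$ is an isomorphism onto it. In particular ${\cal S}$ is smooth and non-empty, and
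\begin{align}\label{codim}
\dim{\cal C}-\dim{\cal S}=\dim{\cal Q}-\dim{\cal P}=-\sum_ak_a .
\end{align}
This also proves the inequality in \eqref{nu}.

\section{Spontaneous Supersymmetry Breaking by Inhomogeneity}

\subsection{The criterion}

For homogeneous models with a generic superpotential, Nelson and Seiberg argued that breaking requires an R-symmetry~\cite{NS}. Kang, Li and Sun proposed the sharper condition that there be more fields of R-charge two than of R-charge zero~\cite{KLS}; for exceptions see~\cite{STY}. To compare with these statements, we repeat the count of Subsection~\ref{vac} with an R-symmetry imposed.

Let $W_\infty$ have a U(1) R-symmetry with charges $r_a$, and let ${\cal C}_R\subset{\cal C}$ be the couplings that respect it. The symmetry maps critical points to critical points, so it fixes the isolated ones. For $W\in{\cal C}_R$, both $v$ and $\chi^*$ are therefore invariant. Hence $p[W]$ lies in the subspace ${\cal P}_R\subset{\cal P}$ in which only the components with $r_a=0$ are nonzero.

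On ${\cal P}_R$ the function $W_a$, which has charge $2-r_a$, vanishes unless $r_a=2$. So \eqref{inQ} takes values in the subspace ${\cal Q}_R\subset{\cal Q}$ of components with $r_a=2$. This is also the space of R-symmetric linear terms. The maps $\iota$ and $\pi$ therefore restrict to the R-symmetric spaces, and \eqref{codim} becomes $\dim{\cal Q}_R-\dim{\cal P}_R$. Together with Result~\ref{ground}, this gives our main result.

\begin{result}\label{main}
Consider the model \eqref{L} with fluxes $k_a$ and a massive bulk vacuum $v$.
\begin{enumerate}
\item[(i)] If $v_a\ne0$ for some $a$ with $k_a<0$, supersymmetry is spontaneously broken for every $W\in{\cal C}$.
\item[(ii)] Otherwise, supersymmetry is unbroken if and only if $W_a(p[W](z),z)\equiv0$ for all $a$, and then $p[W]$ is the only BPS vacuum. These couplings form a closed subvariety ${\cal S}\subset{\cal C}$, isomorphic to an affine space, of complex codimension $\nu=-\sum_ak_a\ge0$. Thus supersymmetry is never broken if $\nu=0$, and is broken on an open dense set of couplings if $\nu>0$.
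\item[(iii)] In case (ii), if $W_\infty$ is R-symmetric, the codimension of ${\cal S}\cap{\cal C}_R$ in ${\cal C}_R$ is
\begin{align}
\nu_R=\sum_{r_a=2}(-k_a)_+-\sum_{r_a=0}(k_a)_+\ \ge\ 0 .
\end{align}
\end{enumerate}
\end{result}

No genericity of $W_\infty$ is assumed beyond \eqref{massive}. If all $k_a=-1$, every monomial is allowed by \eqref{deg}, and either (i) applies or $\nu=n>0$. So \emph{every massive supersymmetric vacuum of a Wess-Zumino model with polynomial superpotential admits defects that break supersymmetry spontaneously for generic couplings.}

The Nelson-Seiberg argument fails here because it counts equations at a single point. The conditions $W_a=0$ are still $n$ equations for $n$ fields, but their solution must be holomorphic on the whole plane. The true numbers of equations and unknowns are $\dim{\cal Q}$ and $\dim{\cal P}$.

The difference has a simple meaning. The determinant of the fermion mass matrix behaves as $z^{2\nu}\det{\cal M}$ at infinity. Hence $2\nu$ is the winding number that counts chiral zero modes of Jackiw-Rossi type~\cite{JR}. Under \eqref{cond}, breaking is possible exactly when this number is nonzero.

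\subsection{Examples}

\noindent\emph{A model with a supersymmetric vacuum at every point.} Take
\begin{align}\label{ex1}
W=X\big(\Phi^2-(z-z_1)(z-z_2)\big),\qquad k_X=-2,\quad k_\Phi=1,
\end{align}
for instance with $Z_a=(|z|^2+\ell^2)^{-k_a}$ and $\ell>0$. The bulk superpotential is $X(\Phi^2-1)$, whose vacua $X=0$, $\Phi=\pm1$ are massive. The model is R-symmetric with $r_X=2$ and $r_\Phi=0$, and $\nu_R=1$.

If the parameters are frozen at their values at any point, the resulting homogeneous model has a supersymmetric vacuum. However, $(z-z_1)(z-z_2)$ has a holomorphic square root only if $z_1=z_2$. For $z_1\ne z_2$ there is no BPS solution even in a neighborhood of $z_1$. The breaking is therefore independent of boundary conditions, and $T>0$ in both bulk vacua.

\medskip
\noindent\emph{An exactly solvable model.} For $m,c,\ell>0$, take
\begin{align}\label{ex2}
W=X(mz\Phi-c),\qquad Z_X=\varrho^2\equiv|z|^2+\ell^2,\qquad Z_\Phi=1 .
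\end{align}
Here $k_X=-1$, $k_\Phi=0$, and the bulk is the free massive model $mX\Phi$. The energy is a convex quadratic functional, so any critical point in ${\cal X}$ is a ground state. Using the same letters for the scalar components, set
\begin{align}\label{sol}
X=0,\qquad\Phi=\frac{c}{mz}\big(1-\omega(\varrho)\big),\qquad\omega(\ell)=1,\quad\omega(\infty)=0 .
\end{align}
This is smooth at $z=0$ for smooth $\omega$. We have $W_X=-c\,\omega$ and $\bar\partial\Phi=-c\,\omega'/(2m\varrho)$. The field equation $4\partial\bar\partial\Phi=m\bar z\,W_X/\varrho^2$ becomes $(\omega'/\varrho)'=m^2\omega/\varrho$, which is solved by a modified Bessel function,
\begin{align}
\omega=\frac{\varrho\,K_1(m\varrho)}{\ell\,K_1(m\ell)} .
\end{align}
Integrating by parts, we find the tension
\begin{align}\label{T0}
T_0=2\pi c^2\int_\ell^\infty\frac{d\varrho}{\varrho}\Big(\frac{\omega'^2}{m^2}+\omega^2\Big)
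=-\frac{2\pi c^2\,\omega'(\ell)}{m^2\ell}=2\pi c^2\,\frac{K_0(m\ell)}{m\ell\,K_1(m\ell)} .
\end{align}

In this model the breaking also holds in the quantum theory. The action is quadratic and \eqref{dpsi} is affine in the fields. A supersymmetric state would therefore satisfy $\bar\partial\langle\Phi\rangle=0$ and $mz\langle\Phi\rangle=c$ as distributions. The first equation makes $\langle\Phi\rangle$ an entire function, and the second then fails at $z=0$.

\medskip
\noindent\emph{Spontaneously broken R-symmetry.} Add to \eqref{ex2} three fields with $Z=1$, coupled as in Shih's homogeneous model~\cite{Shih},
\begin{align}\label{ex3}
W=X\big(mz\Phi-c+gA_1A_{-1}\big)+M\Big(\frac12A_1^2+A_{-1}A_3\Big),\qquad g,M>0 .
\end{align}
The bulk is again free and massive. The five terms fix the R-charges to be $r_X=2$, $r_\Phi=0$ and $r_{A_j}=j$. The equation $W_{A_3}=0$ gives $A_{-1}=0$, and then $W_X=0$ fails at $z=0$. So supersymmetry is broken.

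In an R-invariant configuration only $\Phi$ is nonzero, and the energy is at least $T_0$. Now start from \eqref{sol} and turn on $A_1=A_{-1}=t\eta$, where $t$ is real and $\eta\not\equiv0$ is a smooth real function of compact support. The energy is
\begin{align}
E=T_0+2t^2\int d^2x\Big(|\nabla\eta|^2+M^2\eta^2-\frac{gc\,\omega}{\varrho^2}\,\eta^2\Big)+O(t^4).
\end{align}
Since $\omega>0$, the integral is negative for large $gc$, and then $T<T_0$. The ground state, which exists by Result~\ref{ground}, is therefore not R-invariant. This is an R-symmetric inhomogeneous model whose classical vacuum breaks both the R-symmetry and supersymmetry, as sought in~\cite{KKT}.

\subsection{Parameters depending on one coordinate}\label{one}

We now turn to \eqref{L1} and write $x=x^1$. For fields depending only on $x$, we have $\delta\psi_a=i\sqrt2\,\epsilon\,\Delta_a$ with $\Delta_a=\phi_a'-\overline{W_a}$. The energy density is
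\begin{align}
{\cal H}=\sum_a\big(|\phi_a'|^2+|W_a|^2\big)+2\,{\rm Re}\,\partial_xW=\sum_a|\Delta_a|^2+2\frac{d}{dx}{\rm Re}\,W .
\end{align}
In the models below $W$ tends to the same value at both ends, so the energy per unit area is $E=\int dx\,|\Delta|^2$. The projection breaks the R-symmetry explicitly, and this was the reason for excluding supersymmetry breaking in~\cite{KKT}.

Consider a single field with
\begin{align}\label{wall}
W=\frac12m(x)\Phi^2-\frac i3\lambda(x)\Phi^3-if(x)\Phi ,
\end{align}
where $m,\lambda,f$ are smooth and real. In units of the bulk mass, let $m=1$ for $x\le-L$ and $m=-1$ for $x\ge L$. Let $\lambda$ and $f$ be positive for $|x|<L$ and zero elsewhere. Each side is a free massive model whose only vacuum is $\phi=0$, so the configuration space is $H^1(\mathbb R)$. At every fixed $x$, the superpotential has a critical point.

The choice \eqref{wall} is motivated by two known facts. A mass kink binds a zero mode~\cite{JRebbi}, and a real superpotential of the form $t^3+t$ breaks supersymmetry~\cite{Witten}. The proof below does not use an effective description.

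Write $\phi=\alpha+i\beta$. The imaginary part of $\Delta=0$ is
\begin{align}\label{beta}
\beta'+(m+\lambda\beta)\beta=\lambda\alpha^2+f .
\end{align}
For $|x|\ge L$ its solutions are proportional to $e^{|x|}$, so a bounded solution has $\beta(\pm L)=0$. But \eqref{beta} says that $\beta\exp\int^x(m+\lambda\beta)$ is strictly increasing on $[-L,L]$. Hence there is no bounded BPS solution.

Next we show that a ground state exists and that the breaking needs no tuning. Allow smooth complex perturbations of the parameters, vanishing for $|x|\ge L$, with
\begin{align}\label{pert}
|\delta m|\le\varepsilon,\qquad|\delta f|\le\varepsilon,\qquad|\delta\lambda|\le\varepsilon\lambda,\qquad\varepsilon\le\tfrac16 .
\end{align}
Constants $C$ now depend only on the unperturbed parameters. For $x\ge L$ we have ${\rm Im}\,\Delta=\beta'-\beta$. Multiplying by $e^{L-x}$ and integrating gives $|\beta(L)|\le\sqrt{E/2}$, and the same bound holds at $-L$. On $[-L,L]$,
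\begin{align}\label{approx}
|\phi'-i\lambda\bar\phi^2|\le\varepsilon\lambda|\phi|^2+C(1+|\phi|)+|\Delta| .
\end{align}

Let $h=|\phi|\sin3\vartheta$, where $\vartheta=\arg\phi$. This function of $\phi$ has Lipschitz constant $3$ and obeys $|h|\le3|\beta|$. Its derivative along the vector field $i\bar\phi^2$ is $|\phi|^2(\sin^23\vartheta+3\cos^23\vartheta)\ge|\phi|^2$. So \eqref{approx} implies, almost everywhere on $[-L,L]$,
\begin{align}\label{h}
h'\ge\tfrac12\lambda|\phi|^2-C\big(1+|\phi|+|\Delta|\big).
\end{align}
Define $Y=\int\lambda|\phi|^2$, $J=\int|\phi|$ and $S=\max|\phi|$, all on $[-L,L]$. Integrating \eqref{h} bounds $Y$. Inserting \eqref{approx} in $S\le J/2L+\int|\phi'|$ then bounds $S$. The outcome is
\begin{align}
S+Y\le C\big(1+\sqrt E+J\big).
\end{align}
Let $\mu(\tau)$ be the length of the part of $[-L,L]$ where $\lambda<\tau$. Then $J\le\mu(\tau)S+\sqrt{2LY/\tau}$, and $\mu(\tau)\to0$ as $\tau\to0$. Fixing $\tau$ small, we can absorb both terms and obtain
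\begin{align}\label{S}
S\le C\big(1+\sqrt E\big).
\end{align}

On $|x|\ge L$, the integrals of $|\Delta|^2$ and of $|\phi'|^2+|\phi|^2$ differ by at most $2S^2$. With \eqref{approx} and \eqref{S}, this shows that bounded energy implies bounded $H^1$ norm. Weak convergence in $H^1$ is uniform on $[-L,L]$, and $\Delta$ is real-linear in $\phi$ outside this interval. So $E$ is weakly lower semicontinuous, and its minimum $T$ is attained.

For the unperturbed model the minimum $T_*$ is positive, since there is no bounded BPS solution. The minimizer of a perturbed model has $E\le E[0]\le C$, and so $S\le C$. On this configuration the perturbed and unperturbed $\Delta$ differ by at most $C\varepsilon$ in $L^2$. Therefore $\sqrt T\ge\sqrt{T_*}-C\varepsilon$.

\begin{result}\label{interface}
The renormalizable model \eqref{wall}, which has no continuous R-symmetry, has a ground state of positive energy that breaks both supercharges. The same holds for all perturbations \eqref{pert} with sufficiently small $\varepsilon$.
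\end{result}

Finally, we give hypotheses under which the conclusion of~\cite{KKT} does hold. The statement is what one expects from the deformation invariance of the interface index in~\cite{GMW}, and we supply a direct proof. Let $W=W_\infty(\phi)+U(\phi,x)$ with $n$ fields, and assume:
\begin{enumerate}
\item[(a)] $W_\infty$ is a polynomial of degree $d\ge2$ whose top homogeneous part has no critical point except the origin.
\item[(b)] $U$ is a polynomial of degree less than $d$, with smooth coefficients that vanish for $|x|\ge L$.
\item[(c)] $v$ is a massive vacuum of $W_\infty$, and no other critical point has the same value of ${\rm Im}\,W_\infty$.
\end{enumerate}
Replace $U$ by $tU$ with $0\le t\le1$, and let $\phi=v+u$ solve $\Delta=0$ with $u\in H^1(\mathbb R)$. All constants below are independent of $t$ and of the solution.

By (a) and (b), $|\phi|^{d-1}\le C(1+|\phi'|)$, and so $|\partial_xU|\le C(1+|\phi'|)$. Integrating $dW/dx=|\phi'|^2+t\,\partial_xU$ over the line gives
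\begin{align}
\int_{\mathbb R}|\phi'|^2\le C\int_{-L}^L\big(1+|\phi'|\big).
\end{align}
Hence $\int|\phi'|^2\le C$. The integral of $|\phi|^{2d-2}$ over any unit interval is then bounded, and so $\sup|\phi|\le C$.

For $|x|\ge L$, the quantity ${\rm Im}\,W_\infty(\phi)$ is constant and equal to ${\rm Im}\,W_\infty(v)$. By (c), $|u|\le C|\nabla W_\infty|=C|\phi'|$ on a bounded part of this level set. For $x\ge L$ it follows that
\begin{align}
e(x)\equiv\int_x^\infty|\phi'|^2=W_\infty(v)-W_\infty(\phi(x))\le C|u|^2\le-Ce'(x).
\end{align}
The same argument applies for $x\le-L$, so the $H^1$ norms of the tails decay exponentially and uniformly. On bounded intervals, the equation bounds $u$ and its first two derivatives. The set of solutions $(t,u)$ is therefore compact in $[0,1]\times H^1$.

At $t=0$ we have $\int|\phi'|^2=0$, so $u=0$ is the only solution. The linearization there is $u\mapsto u'-\overline{{\cal M}u}$. It is invertible from $H^1$ to $L^2$ by Fourier transformation, because $u\mapsto\overline{{\cal M}u}$ is a real symmetric invertible map. At any other $(t,u)$, the linearization differs from this one by a continuous matrix that vanishes at infinity. This is a compact perturbation, so the linearization is Fredholm of index zero.

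We now use homotopy invariance of Smale's mod 2 degree~\cite{Smale} in the following form. Suppose that a smooth family of index-zero Fredholm maps between separable Hilbert spaces, parametrized by $t\in[0,1]$, has a compact zero set. If there is exactly one zero at $t=0$ and it is nondegenerate, then there is a zero at $t=1$. Applying this to $u\mapsto\Delta$ gives our last result.

\begin{result}\label{nogo}
Under (a)--(c), the model \eqref{L1} has a BPS vacuum of zero energy that approaches $v$ at both ends, however large the inhomogeneity $U$ is.
\end{result}

\section{Conclusion}

We have shown that inhomogeneous ${\cal N}=1$ models can break supersymmetry spontaneously, even when the bulk is supersymmetric and the model frozen at each point has a supersymmetric vacuum. For holomorphic couplings with a massive bulk vacuum, Results~\ref{ground} and~\ref{main} decide the question for every superpotential. The deciding quantities are the fluxes $k_a$, and an R-symmetry is not needed. For couplings that depend on one coordinate, Result~\ref{interface} gives stable breaking with a single field, and Result~\ref{nogo} gives a class in which breaking is impossible. The particular BPS solutions found in~\cite{KKT} are unaffected, but they do not extend to a general no-go statement.

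Several questions remain open. We have not treated massless bulk vacua or dynamical gauge fields. In the one-coordinate case we have sufficient conditions on each side, but not a complete criterion. Apart from the free model \eqref{ex2}, our results are classical. In particular, the R-symmetry breaking in \eqref{ex3} is confined to a two-dimensional worldsheet, where infrared fluctuations are expected to restore the symmetry~\cite{Coleman}. It would be interesting to know whether the criterion $\nu>0$ survives in interacting quantum theories.

\end{document}
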